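\documentclass[9pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\range}{range}
\newcommand{\SINR}{\mathrm{SINR}}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{strategy}{Strategy}

\begin{document}

\title{An Elementary Proof of the Explicit Pareto Characterization for the Multicell Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"ornson, Bengtsson, and Ottersten described the Pareto boundary of the
multicell downlink by a closed-form strategy with one weight per user and one
per power constraint. Their derivation passes through a rank-one lemma, a conic
reformulation, and strong duality. We give a proof that needs none of these: the
weights are read off from the shortest vector in a convex hull of gradients. The
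original statement turns out to be false at some boundary points, so we prove it
in corrected form, for the full model. Every Pareto optimal point is attained in
the limit, and it is attained exactly under a range condition that the original
proof uses tacitly. Two examples show that the limit cannot be avoided.
\end{abstract}

\section{Introduction}

Users that share a frequency band compete through interference. Cooperating
multiantenna base stations can trade the performance of one user against that of
another, and the efficient tradeoffs form the \emph{Pareto boundary}. A transmit
strategy contains a whole correlation matrix for each user, so it is valuable to
describe this boundary by a few scalars.

Such a description was given in \cite{BBO12} for $K_r$ users, $L$ linear power
constraints, arbitrary cooperation clusters, and imperfect hardware. The main
result, \cite[Theorem~1]{BBO12}, asserts that a certain closed-form strategy
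reaches every Pareto optimal point as two probability vectors, of lengths $K_r$
and $L$, are varied. Only $K_r+L-2$ parameters are then free.

The proof in \cite{BBO12} imports four results. It restricts to rank-one
matrices, following \cite{BJBO11}. It rewrites the
signal-to-interference-and-noise ratio (SINR) constraints as second-order cones
\cite{BO01,WES06}. It returns from the conic problem to a quadratic Lagrangian,
as in \cite{YL07}. Finally, it normalizes the parameters by strong duality. The
shortest derivation known to us is the lecture note \cite{BBO14}, which starts
from rank-one strategies and gives details for a total power constraint and ideal
hardware. It still uses the other three results. The recent extension to fading
channels in \cite{MCBS24} also rests on a convex reformulation and duality.

Here we argue directly from the definition of Pareto optimality. The
contributions are the following.

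\begin{itemize}
\item We give a self-contained proof that uses only first derivatives and linear
algebra. One equation yields the rank-one property, the beamforming directions,
the SINRs, and both normalizations. No convex program or constraint
qualification appears.

\item We show that \cite[Theorem~1]{BBO12} cannot be proved as printed. It fails
at an endpoint of the boundary for almost every two-user multiple-input
single-output (MISO) interference channel with ideal hardware. Once limits of the
strategy are admitted, it holds at every point of every system in the model, with
the same formulas and parameter set.

\item We recover the printed conclusion, without limits, whenever the
pseudoinverse step of the original proof is valid. For almost all channels, an
exception can occur only where some served users cause no interference at all to
the remaining ones.
\end{itemize}

The tools are classical. The multiplier rule is that of John \cite{John48}, and
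its shortest-vector proof is the common-descent argument of multiobjective
optimization \cite{FS00,Des12}. Reading ranks and directions from a stationarity
equation is standard in beamforming \cite{BO01,WES06,YL07,BBO12}, as is diagonal
dominance in power control. Weighted averages of power constraints are used in
\cite{ZZLXP}. Our observation is that John's rule, applied to square roots of the
correlation matrices, replaces all four imported results.

\section{System Model and Preliminaries}

The model is that of \cite{BBO12}. The base stations have $N$ antennas in total.
User $k$ has channel $h_k\in\mathbb{C}^N$, noise power $\sigma_k^2>0$, and signal
correlation matrix $S_k\succeq0$. Two diagonal $0$--$1$ matrices with
$C_kD_k=D_k$ describe the clusters: $D_k$ marks the antennas that serve user $k$,
and $C_k$ marks those that it hears. The distortion at antenna $n$ is described by
$T_n=\kappa_ne_ne_n^H$, where $\kappa_n\ge0$ and $e_n$ is the $n$th unit vector.

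With $\delta_{ki}$ the Kronecker delta, we abbreviate $a_k=D_kh_k/\sigma_k$ and
\begin{equation*}
B_{ki}=\frac{1}{\sigma_k^2}D_iC_k\Big((1-\delta_{ki})h_kh_k^H
+\sum_{n}T_nh_kh_k^HT_n\Big)C_kD_i .
\end{equation*}
The matrix $B_{ki}\succeq0$ measures the interference and distortion that signal
$i$ causes at user $k$. For a strategy $S=(S_1,\ldots,S_{K_r})$, the SINR of
\cite{BBO12} reads
\begin{equation}\label{eq:sinr}
\SINR_k(S)=\frac{a_k^HS_ka_k}{1+\sum_i\tr(B_{ki}S_i)}.
\end{equation}
We exclude the trivial system in which every $a_k$ is zero.

\subsection{Power Constraints}

The feasible set $\mathcal{S}$ consists of the strategies with
\begin{equation}
P_l(S):=\frac{1}{q_l}\sum_k\tr(Q_{lk}S_k)\le1,\qquad l=1,\ldots,L,
\end{equation}
where $q_l>0$ and $Q_{lk}\succeq0$. As in \cite{BBO12}, we require that
a)~$Q_{lk}-D_kQ_{lk}D_k$ is diagonal and b)~$\sum_lQ_{lk}\succ0$. By b),
$\mathcal{S}$ is compact.

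\subsection{Performance Region}

User $k$ has performance $g_k(\SINR_k)$, where $g_k$ is continuous and strictly
increasing with $g_k(0)=0$.

\begin{definition}
The \emph{performance region} $\mathcal{R}$ is the compact set of vectors
$(g_k(\SINR_k(S)))_k$ with $S\in\mathcal{S}$. Its \emph{Pareto boundary}
$\partial\mathcal{R}$ is its set of maximal elements in the componentwise order.
\end{definition}

\begin{definition}
A user is \emph{active} if its SINR is positive. A strategy is \emph{reduced} if
$S_k=D_kS_kD_k$ for all users and $S_k=0$ for the inactive ones.
\end{definition}

Every $r\in\partial\mathcal{R}$ is attained by a reduced feasible strategy.
Indeed, replacing $S_k$ by $D_kS_kD_k$ preserves \eqref{eq:sinr}. It raises no
$P_l$, because the diagonal matrix in a) has non-negative entries. Switching off
the inactive users lowers no SINR, so by maximality it changes none.

\section{Explicit Pareto Boundary Characterization}

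This section states the strategy and the theorem. We call
$\mu\in\mathbb{R}_+^{K_r}$ and $\lambda\in\mathbb{R}_+^L$ \emph{normalized} if
$\sum_k\mu_k=\sum_l\lambda_l=1$. The following is \cite[Strategy~1]{BBO12} in our
notation, with $\dagger$ denoting the Moore--Penrose pseudoinverse.

\begin{strategy}\label{str}
Given $(\mu,\lambda)$, define
\begin{align*}
A_k&=\sum_j\mu_jB_{jk}+\sum_l\frac{\lambda_l}{q_l}Q_{lk},
&\Psi_k&=A_k+\mu_ka_ka_k^H,\\
w_k&=\Psi_k^\dagger a_k/\|\Psi_k^\dagger a_k\|,
&\gamma_k&=\mu_ka_k^HA_k^\dagger a_k,
\end{align*}
and let $M$ have the entries
\begin{equation*}
M_{ij}=\sigma_j^2\big(\delta_{ij}|a_i^Hw_i|^2-\gamma_jw_i^HB_{ji}w_i\big).
\end{equation*}
Return the matrices $p_kw_kw_k^H$, where
\begin{equation*}
p=bM^\dagger,\qquad b=[\gamma_1\sigma_1^2\ \ldots\ \gamma_{K_r}\sigma_{K_r}^2].
\end{equation*}
\end{strategy}

If $\Psi_k^\dagger a_k=0$, we set $w_k=0$. Then
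$a_k\in\ker\Psi_k\subseteq\ker A_k$, so $\gamma_k=0$ and row and column $k$ of
$M$ vanish. Such a user gets $p_k=0$ and can be deleted from $M$ without changing
the other powers. All other users have $a_k^Hw_k>0$, since
$\Psi_k^\dagger\succeq0$.

\begin{theorem}\label{thm}
Let $r\in\partial\mathcal{R}$.
\begin{enumerate}
\item Let $S\in\mathcal{S}$ be any reduced strategy attaining $r$, with SINRs
$s_k$ and set of active users $\mathcal{A}$. There are normalized $(\mu,\lambda)$,
with $\mu_k=0$ for $k\notin\mathcal{A}$, such that
\begin{equation}\label{eq:key}
A_kS_k=\frac{\mu_k}{s_k}a_ka_k^HS_k,\qquad k\in\mathcal{A}.
\end{equation}
For any such parameters, Strategy~\ref{str} returns $S$ if and only if
\begin{equation}\label{eq:range}
\range S_k\subseteq\range\Psi_k,\qquad k\in\mathcal{A}.
\end{equation}

\item For every $\epsilon\in(0,1)$ there are normalized parameters, with all
$\lambda_l>0$, for which the output $S^\epsilon$ of Strategy~\ref{str} has
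performance at least $r$ and satisfies $(1-\epsilon)S^\epsilon\in\mathcal{S}$.
These outputs have limit points as $\epsilon\to0$, and each limit point is
feasible and attains $r$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

The proof in \cite{BBO12} multiplies a stationarity equation by $\Psi_k^\dagger$
and treats $\Psi_k^\dagger\Psi_k$ as the identity on the beamformer. This is
precisely condition \eqref{eq:range}. Part~1 thus gives the conclusion of that
argument wherever this step is valid, and Part~2 covers all points without any
hypothesis. A similar range condition was found to be missing from
\cite[Lemma~1]{YL07}; see \cite{YuNote}.

The rank-one lemma \cite[Lemma~1]{BBO12} is now a consequence, because limits of
matrices of rank at most one have rank at most one. Part~2 also supports the
numerical search in \cite{BBO12}, where each output is divided by $\max_lP_l$.
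Applied to $S^\epsilon$, this rescaling leaves user $k$ an SINR of at least
$(1-\epsilon)s_k$.

Condition \eqref{eq:range} can often be verified without knowing the parameters.
Call $S$ \emph{coupled} if every nonempty proper subset
$\mathcal{I}\subset\mathcal{A}$ disturbs another active user, that is,
$\tr(B_{ji}S_i)>0$ for some $i\in\mathcal{I}$ and
$j\in\mathcal{A}\setminus\mathcal{I}$.

\begin{corollary}\label{cor}
In each of the following cases, Strategy~\ref{str} is feasible and attains
$r\in\partial\mathcal{R}$ exactly for some normalized parameters.
\begin{enumerate}
\item Every $Q_{lk}$ is positive definite, as happens when $L=1$.
\item Every $\kappa_n$ is positive and no $C_kh_k$ has a zero entry.
\item The channels lie outside a set of measure zero, which does not depend on
$r$, and $r$ is attained by a coupled reduced $S\in\mathcal{S}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
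Take the parameters from Part~1. Since $S$ is reduced and $\Psi_k\succeq A_k$, it
suffices to show $\range D_k\subseteq\range A_k$ for $k\in\mathcal{A}$. In
Case~1, $A_k\succ0$. In Case~2, any $j$ with $\mu_j>0$ gives
$A_k\succeq\mu_jB_{jk}\succeq cD_k$ for some $c>0$.

In Case~3, let $\mathcal{I}=\{i\in\mathcal{A}:\mu_i=0\}\ne\mathcal{A}$. For
$i\in\mathcal{I}$, \eqref{eq:key} gives $\tr(A_iS_i)=0$, so $\tr(B_{ji}S_i)=0$
whenever $\mu_j>0$. Coupling forces $\mathcal{I}=\emptyset$, and then
\eqref{eq:key} gives $a_k\in\range A_k$. Now $\range A_k$ is a sum of ranges of
some of the matrices $B_{jk}$ and $Q_{lk}$. Only $B_{kk}$ depends on $h_k$, and
its range is a coordinate subspace. With the other channels fixed, $\range A_k$
therefore belongs to a finite list of subspaces that is independent of $h_k$,
$\mu$, and $\lambda$. For almost every $h_k$, a listed subspace contains $D_kh_k$
only if it contains $\range D_k$. Fubini's theorem finishes the proof.
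\end{IEEEproof}

\section{Two Simple Examples}

The next examples show that the limit in Theorem~\ref{thm} is necessary. In both,
$\kappa_n=0$, $C_k=I$, and $\sigma_k=q_l=1$.

\subsection{MISO Interference Channel}

Let two base stations serve one user each, so that $D_1+D_2=I$, and let
$Q_{lk}=D_l$. Write $c_1=D_1h_2$ and $c_2=D_2h_1$ for the cross channels. Assume
that $a_k$ and $c_k$ are linearly independent for $k=1,2$ and that
$c_1^Ha_1\ne0$. With at least two antennas per station, almost all channels
qualify.

The largest possible $\SINR_1$ is $\|a_1\|^2$. It is reached with $\SINR_2>0$ if
station~1 transmits along $a_1$ and station~2 zero-forces. Let $r$ maximize $r_2$
among the points of $\mathcal{R}$ with largest $r_1$. This is the familiar
endpoint of the Pareto boundary \cite{JLD08}, and $r_2>0$.

Suppose that a feasible output of Strategy~\ref{str} attains $r$, so that
$p_2>0$. As $\Psi_1$ commutes with $D_1$, we have $w_1=D_1w_1$. The equality
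$\SINR_1=\|a_1\|^2$ then forces $w_1\parallel a_1$ and $c_2^Hw_2=0$. Thus $a_1$ is
an eigenvector of $\Psi_1^\dagger$, and hence of $\Psi_1$. Since
\begin{equation*}
\Psi_1a_1=(\mu_1\|a_1\|^2+\lambda_1)a_1+\mu_2(c_1^Ha_1)c_1,
\end{equation*}
we get $\mu_2=0$ and so $\gamma_2=0$. Both $M_{12}=-\gamma_2|c_1^Hw_1|^2$ and
$M_{21}=-\gamma_1|c_2^Hw_2|^2$ now vanish. Therefore
$p_2=\gamma_2[M^\dagger]_{22}=0$, a contradiction. No parameters attain $r$.

\subsection{One User With a Shaping Constraint}

A failure can also occur when no user has zero weight. Take $K_r=1$, $N=L=2$,
$D_1=I$, $h_1=e_1$, and
\begin{equation*}
v^HQ_{11}v=|v_1|^2,\qquad v^HQ_{21}v=\tfrac12|v_1|^2+|v_1-v_2|^2 .
\end{equation*}
The only Pareto optimal point has SINR $1$, reached by the beamformer
$v=[1\ 1]^T$. For normalized parameters, $\mu_1=1$ and the output has SINR
$\gamma_1$. If $\lambda_2=0$, the output is $e_1e_1^H$, which has $P_2=3/2$. If
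$\lambda_2>0$, it is $\gamma_1vv^H$ with $\gamma_1=1/(1-\lambda_2/2)$, which has
$P_1>1$. No output is feasible, yet the outputs tend to the optimum as
$\lambda_2\downarrow0$.

\section{Conclusion}

At a Pareto optimal point, no direction improves all active users while relaxing
all tight power constraints. This fact alone produces the $K_r+L-2$ parameters of
the explicit characterization, and linear algebra produces its formulas. The
formulas attain the point exactly under the range condition \eqref{eq:range}, and
they always attain it in the limit.

\appendix

\subsubsection*{Proof of Theorem \ref{thm}}

Steps 1--3 prove Part~1, and Step~4 proves Part~2. The set $\mathcal{A}$ is
nonempty, since some $a_k\ne0$ and hence $r\ne0$.

\emph{Step 1: the parameters.}
Write $S_k=V_kV_k^H$ with $V_k\in\mathbb{C}^{N\times N}$, and view
$V=(V_k)_{k\in\mathcal{A}}$ as a point of a real Euclidean space. Consider
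\begin{equation*}
F_k=\frac{1}{s_k}a_k^HS_ka_k-\sum_i\tr(B_{ki}S_i),\qquad k\in\mathcal{A},
\end{equation*}
and those $P_l$ that are tight at $S$. With the numbers $s_k$ held fixed, these
are quadratic forms in $V$. All of them equal $1$ at the given point, and $F_k>1$
means $\SINR_k>s_k$.

Let $d$ be the shortest vector in the convex hull of the vectors $\nabla F_k(V)$
and $-\nabla P_l(V)$. Each of these vectors $u$ satisfies
$\langle u,d\rangle\ge\|d\|^2$, because $\|d+t(u-d)\|\ge\|d\|$ for $t\in[0,1]$. If
$d\ne0$, a small step along $d$ raises every $F_k$, lowers every tight $P_l$, and
keeps the other constraints slack. This contradicts Pareto optimality, so $d=0$.

Hence there are weights $\mu_k,\lambda_l\ge0$ of total sum $1$, zero for inactive
users and slack constraints, such that
\begin{equation}\label{eq:form}
\sum_{k\in\mathcal{A}}\mu_kF_k-\sum_l\lambda_lP_l
=\sum_{k\in\mathcal{A}}\tr\Big(V_k^H\Big(\frac{\mu_k}{s_k}a_ka_k^H-A_k\Big)V_k\Big)
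\end{equation}
has zero gradient at $V$. That is, $(\frac{\mu_k}{s_k}a_ka_k^H-A_k)V_k=0$, which
gives \eqref{eq:key}. The right side of \eqref{eq:form} thus vanishes at $V$,
while the left side equals $\sum_k\mu_k-\sum_l\lambda_l$. Both sums are therefore
$1/2$. Doubling the weights normalizes them and preserves \eqref{eq:key}.

\emph{Step 2: the directions and SINRs.}
Condition \eqref{eq:range} is necessary because $w_k\in\range\Psi_k$. Assume that
it holds, and let $k\in\mathcal{A}$. By \eqref{eq:key},
\begin{equation*}
S_k=\Psi_k^\dagger\Psi_kS_k=\mu_k(1+1/s_k)\,\Psi_k^\dagger a_k\,a_k^HS_k .
\end{equation*}
Since $S_k\ne0$, we have $\mu_k>0$, $w_k\ne0$, and $S_k=\pi_kw_kw_k^H$ for some
$\pi_k>0$. Now \eqref{eq:key} reads $s_kA_kw_k=\mu_k(a_k^Hw_k)a_k$, where
$a_k^Hw_k>0$. So $a_k\in\range A_k$, and multiplying by $a_k^HA_k^\dagger$ gives
$s_k=\gamma_k$. For $k\notin\mathcal{A}$ we have $s_k=\gamma_k=0$, and we put
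$\pi_k=0$.

\emph{Step 3: the powers.}
The equations $\SINR_k(S)=\gamma_k$ say that $\pi M=b$. Delete the users with
$w_k=0$. It suffices to show that $M$ is then invertible, for this gives $p=\pi$.
The column of an inactive user is zero except for its positive diagonal entry, so
only the active block matters. The matrix $[\pi_iM_{ij}]_{i,j\in\mathcal{A}}$ has
non-positive off-diagonal entries and positive column sums $b_j$. It is strictly
diagonally dominant and hence invertible. This proves Part~1.

\emph{Step 4: every point.}
Consider the auxiliary system with constraints
\begin{equation*}
\tilde P_l:=(1-\epsilon)P_l+\frac{\epsilon}{L}\sum_mP_m\le1,\qquad l=1,\ldots,L.
\end{equation*}
Each $\tilde P_l$ is an average of the $P_m$, so $r$ is still achievable.
Maximizing the coordinate sum over the achievable points $r'\ge r$ gives a Pareto
optimal point $r^\epsilon\ge r$ of the auxiliary system. The new constraint
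matrices satisfy a), and they are positive definite by b). Thus
\eqref{eq:range} is automatic, and by Part~1, Strategy~\ref{str} attains
$r^\epsilon$ in that system for some normalized $(\mu,\lambda)$. Call the output
$S^\epsilon$.

The original system has the same matrices $A_k$, and hence the same output, at
the normalized parameters $\mu$ and
$\lambda_l'=(1-\epsilon)\lambda_l+\epsilon/L$. Moreover,
$(1-\epsilon)P_l(S^\epsilon)\le\tilde P_l(S^\epsilon)\le1$. Since $\mathcal{S}$ is
compact, the $S^\epsilon$ have limit points as $\epsilon\to0$, all in
$\mathcal{S}$. The performance of a limit point is at least $r$ by continuity, and
it equals $r$ by Pareto optimality. \hfill$\blacksquare$

\end{document}
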